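# KMS states of finite higher-rank graphs as limits of vertex Gibbs states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Fletcher, an Huef and Raeburn describing the KMS states at the critical inverse temperature on the Toeplitz algebra of a finite $k$-graph. The key observation is that every gauge-invariant KMS state is a convex combination of explicit limits of Gibbs states, at most one for each vertex. The same observation gives all extreme gauge-invariant KMS states of any finite $k$-graph at any temperature, by a test applied to one colour at a time.

## 1. The theorem

Let $\Lambda$ be a finite $k$-graph with vertex set $V$, degree map $d$ and source map $s$. Sources and sinks are allowed. Write $w\Lambda^n v$ for the set of paths of degree $n$ with source $v$ and range $w$, and put $|n|=n_1+\dots+n_k$ and $|\lambda|=|d(\lambda)|$. The vertex matrices $A_i(w,v)=|w\Lambda^{e_i}v|$ commute.

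The Toeplitz algebra $\mathcal TC^*(\Lambda)$ [RS] is universal for partial isometries $t_\lambda$ such that the $q_v:=t_v$ are mutually orthogonal projections, $t_\mu t_\nu=t_{\mu\nu}$ for composable paths, and
$$t_\mu^*t_\nu=\sum_{\mu\eta=\nu\zeta\in\Lambda^{d(\mu)\vee d(\nu)}}t_\eta t_\zeta^*. \tag{1}$$
It has unit $\sum_v q_v$, and the $t_\mu t_\nu^*$ span a dense subspace. A state is *gauge-invariant* if it vanishes on $t_\mu t_\nu^*$ whenever $d(\mu)\ne d(\nu)$.

Fix $r\in\mathbb R^k$ and $\beta\in\mathbb R$. The dynamics is $\alpha^r_\theta(t_\lambda)=e^{i\theta r\cdot d(\lambda)}t_\lambda$. Put
$$b(\lambda)=e^{-\beta r\cdot d(\lambda)},\qquad B_i=e^{-\beta r_i}A_i,\qquad B^n=\prod_iB_i^{n_i}.$$
For $S,T\subseteq V$, let $B_{S,T,i}$ be the $S\times T$ block of $B_i$, and let $\rho_i(S)$ be the spectral radius of $B_{S,i}:=B_{S,S,i}$, with $\rho_i(\emptyset)=0$. We identify $\mathbb R^S$ with the vectors in $\mathbb R^V$ supported in $S$. Inequalities between vectors or matrices are entrywise.

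Say that $w$ is *reached from* $v$ if $w\Lambda v\ne\emptyset$. A *component* is a class of mutually reachable vertices. A set $G$ is *hereditary* if no vertex of $G$ is reached from outside $G$. In that case the paths with source outside $G$ form a $k$-graph $\Lambda\setminus G$. The canonical quotient map $q_G:\mathcal TC^*(\Lambda)\to\mathcal TC^*(\Lambda\setminus G)$ sends $t_\lambda$ to $0$ if $s(\lambda)\in G$, and to $t_\lambda$ otherwise.

A component $D$ is *coordinatewise irreducible* if every $B_{D,i}$ is irreducible. It is *critical* if $\rho_j(D)=1$ for some $j$. (Section 6 compares this with the wording in [FHR].) Let $F_D$ be the set of vertices outside $D$ that are reached from $D$.

Suppose that $D$ is coordinatewise irreducible and that $\rho_j(D)=1>\rho_j(F_D)$. Let $x$ be the Perron eigenvector of $B_{D,j}$ with $\|x\|_1=1$. Define $z^D\in\mathbb R^{D\cup F_D}$ by
$$z^D|_D=x,\qquad z^D|_{F_D}=(1-B_{F_D,j})^{-1}B_{F_D,D,j}\,x. \tag{2}$$

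**Theorem A** (Fletcher–an Huef–Raeburn [FHR, Theorem 6.1 and Corollary 6.2]). *Let $\beta=1$. Suppose that $r$ has rationally independent coordinates and that $\rho(A_i)\le e^{r_i}$ for all $i$. Suppose that every critical component is hereditary and coordinatewise irreducible, and let $G$ be the union of the critical components.*

1. *For each critical component $D$ there is a KMS$_1$ state $\psi_D$ with*
$$\psi_D(t_\mu t_\nu^*)=\delta_{\mu,\nu}\,b(\mu)\,z^D_{s(\mu)}/\|z^D\|_1. \tag{3}$$
2. *Every KMS$_1$ state is a convex combination of the $\psi_D$ and a state $\phi\circ q_G$, where $\phi$ is a KMS$_1$ state of $\mathcal TC^*(\Lambda\setminus G)$. The last term is absent if $G=V$.*
3. *The KMS$_1$ states form a simplex with one extreme point for each critical component and one for each vertex outside $G$.*

In [FHR] it is also assumed that there are no sources or sinks, that $r_i>0$, that $\rho(A_i)=e^{r_i}$ for some $i$, and that $\rho(A_{C,i})>1$ for all nontrivial components $C$. We do not need these assumptions.

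## 2. Earlier proofs, and what is new

The proof in [FHR] rests on the classification of KMS states at large $\beta$ from [HLRS]. It extends Perron eigenvectors by a block computation and constructs the $\psi_D$. It then bounds their coefficients by counting "quick exit" paths, and shows by a second block computation that the remainder is positive.

The strongest known result is due to Christensen [C], who describes all KMS states for all finite $k$-graphs and all $r$ and $\beta$. For gauge-invariant states, he splits a subinvariant vector into $2^k$ parts by iterated Riesz decomposition. He constructs measures for these parts on inverse limits of path spaces, and then decomposes the parts further. Kakariadis [K1, K2] independently obtained a $2^k$-fold decomposition for product systems and analysed its parts using entropy.

Afsar, Larsen and Neshveyev [ALN, §§2–3] give a short proof that gauge-invariant KMS states correspond to the solutions of a system of subinvariance inequalities. They use a perturbation trick of Laca and Neshveyev [LN]. To deduce Theorem A from this, one must still solve the inequalities.

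We use the same perturbation, and observe that it also solves the inequalities. Call $v\in V$ *admissible* if
$$Z_v(\tau):=\sum_{\lambda\in\Lambda v}\tau^{|\lambda|}b(\lambda)<\infty\qquad\text{for }0<\tau<1.$$
Let $\pi_v$ be the usual path representation on $\ell^2(\Lambda v)$: $\pi_v(t_\mu)\xi_\lambda$ equals $\xi_{\mu\lambda}$ if $\mu\lambda$ is defined, and $0$ otherwise. For admissible $v$, define the Gibbs states
$$\omega_{v,\tau}(a)=Z_v(\tau)^{-1}\sum_{\lambda\in\Lambda v}\tau^{|\lambda|}b(\lambda)\,\langle\pi_v(a)\xi_\lambda,\xi_\lambda\rangle .$$
Let $\mathcal K_\beta$ be the set of gauge-invariant KMS$_\beta$ states.

**Theorem B.** *Let $\Lambda$, $r$ and $\beta$ be arbitrary. For each admissible $v$, the weak\* limit $\omega_v=\lim_{\tau\uparrow1}\omega_{v,\tau}$ exists and lies in $\mathcal K_\beta$. If $\phi\in\mathcal K_\beta$, then the vertices $v$ with $\phi(q_v)>0$ are admissible, and $\phi$ is a convex combination of the corresponding $\omega_v$.*

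Theorem A follows by identifying these limits: $\omega_v=\psi_D$ if $v$ lies in a critical component $D$, and $\omega_v$ factors through $q_G$ otherwise. The coefficients are nonnegative by construction, so neither positivity argument of [FHR] is needed. We also use no Riesz or Wold decomposition, no path-space measures, and no earlier classification of KMS states. The whole proof is in Sections 3 and 4.

The Gibbs states come from [HLRS], and taking limits of them is the standard way to construct critical KMS states. For $k=1$, Takeishi [T] analysed the limits attached to individual vertices using the known classification. What is new here, to my knowledge, is proving Theorem B first and deriving the classification from it, together with the colour-by-colour criterion of Section 5. That section reproves the gauge-invariant part of Christensen's classification in a different form. We do not treat his non-gauge-invariant states, which do not occur in the setting of [FHR].

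Our only external tool is the Perron–Frobenius theorem [HJ, Theorem 8.4.4]. It says that if $M\ge0$ is irreducible, then $\rho(M)$ is an algebraically simple eigenvalue with strictly positive left and right eigenvectors. We count all $1\times1$ matrices as irreducible. Pairing with the left eigenvector shows that a positive eigenvector has eigenvalue $\rho(M)$, and also gives:

**(PF)** If $0\ne f\ge0$ and $Mf\le f$, then $\rho(M)\le1$, with equality if and only if $Mf=f$.

## 3. Proof of Theorem B

A state $\phi$ is KMS$_\beta$ if and only if
$$\phi(t_\mu a)=b(\mu)\phi(at_\mu)\qquad(\mu\in\Lambda,\ a\in\mathcal TC^*(\Lambda)). \tag{4}$$
Indeed, (4) is the KMS identity for $t_\mu$, its adjoint is the identity for $t_\mu^*$, and the identity passes to products. In particular,
$$\phi(t_\mu t_\nu^*)=b(\mu)b(\nu)^{-1}\phi(t_\mu t_\nu^*).$$
So if $\beta\ne0$ and $r$ has rationally independent coordinates, every KMS$_\beta$ state lies in $\mathcal K_\beta$.

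Put
$$\Delta_\tau=\prod_{i=1}^k(1-\tau B_i).$$

**The vector of a state.** Let $\phi\in\mathcal K_\beta$, and let $m=(\phi(q_v))_{v\in V}$, a probability vector. If $d(\mu)=d(\nu)$, then $t_\nu^*t_\mu=\delta_{\mu,\nu}q_{s(\mu)}$ by (1). So (4) and gauge invariance give
$$\phi(t_\mu t_\nu^*)=\delta_{\mu,\nu}\,b(\mu)\,m_{s(\mu)}\qquad(\mu,\nu\in\Lambda). \tag{5}$$
Thus $m$ determines $\phi$.

Let $p_n=\sum_{\lambda\in\Lambda^n}t_\lambda t_\lambda^*$. By (1) and unique factorisation, $p_np_l=p_{n\vee l}$. So the $p_n$ are commuting projections, and they commute with the $q_v$. By (5), $\phi(q_vp_n)=(B^nm)_v$. Expanding the product then gives
$$\phi\Big(q_v\prod_i(1-\tau p_{e_i})\Big)=(\Delta_\tau m)_v.$$
For $0\le\tau\le1$, both $q_vp_n$ and $q_v\prod_i(1-\tau p_{e_i})$ lie between $0$ and $q_v$. Hence
$$B^nm\le m,\qquad 0\le\Delta_\tau m\le m. \tag{6}$$

**The limits exist.** For admissible $v$, the vector
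$$g_v(\tau)=\sum_{n\in\mathbb N^k}\tau^{|n|}B^n\delta_v$$
is nonnegative and has $\ell^1$-norm $Z_v(\tau)$. Telescoping gives $\Delta_\tau g_v(\tau)=\delta_v$. The polynomial $\det\Delta_\tau$ equals $1$ at $\tau=0$, so it has no zeros in some interval $(\tau_0,1)$. On that interval $g_v(\tau)=\Delta_\tau^{-1}\delta_v$. Therefore $g_v(\tau)/Z_v(\tau)$ is a bounded rational function of $\tau$, and it has a limit $m^v$ as $\tau\uparrow1$. With $1/\infty=0$, we have
$$\Delta_1m^v=Z_v(1)^{-1}\delta_v. \tag{7}$$

From the definition,
$$\omega_{v,\tau}(t_\mu t_\nu^*)=\delta_{\mu,\nu}\,\tau^{|\mu|}b(\mu)\,g_v(\tau)_{s(\mu)}/Z_v(\tau).$$
So $\omega_{v,\tau}$ converges weak\* to a gauge-invariant state $\omega_v$ with vector $m^v$. Only paths $\lambda=\mu\eta$ contribute to $\omega_{v,\tau}(t_\mu a)$, and summing over $\eta$ gives
$$\omega_{v,\tau}(t_\mu a)=\tau^{|\mu|}b(\mu)\,\omega_{v,\tau}(at_\mu).$$
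In the limit this is (4), so $\omega_v\in\mathcal K_\beta$.

**The limits generate $\mathcal K_\beta$.** Let $\phi\in\mathcal K_\beta$ have vector $m$, with support $S$. For $v\in S$, (6) gives $m_vB^n\delta_v\le m$ for all $n$, so $v$ is admissible. Also by (6), $\Delta_\tau m$ is nonnegative and supported in $S$. For $\tau\in(\tau_0,1)$ we therefore have
$$m=\Delta_\tau^{-1}\Delta_\tau m=\sum_{v\in S}c_v(\tau)\,\frac{g_v(\tau)}{Z_v(\tau)},\qquad c_v(\tau):=Z_v(\tau)(\Delta_\tau m)_v\ge0.$$
Summing coordinates shows that $\sum_vc_v(\tau)=1$. Let $\tau\uparrow1$ along a sequence on which each $c_v(\tau)$ converges, say to $c_v$. Then $m=\sum_{v\in S}c_vm^v$, and (5) gives $\phi=\sum_{v\in S}c_v\omega_v$. ∎

## 4. Proof of Theorem A

**Lemma.** *Let $D$ be a coordinatewise irreducible component with $\max_i\rho_i(D)=1$ and $\max_i\rho_i(F_D)<1$. Then $B_iz^D=\rho_i(D)z^D$ for all $i$, and $z^D$ does not depend on the choice of $j$ in (2). Every $v\in D$ is admissible, and $\omega_v$ is given by (3).*

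*Proof.* Write $F=F_D$ and $U=D\cup F$. Choose $j$ with $\rho_j(D)=1$, and let $z$ be the vector (2). Both $\mathbb R^U$ and $\mathbb R^F$ are invariant under every $B_i$.

Solving $B_jf=f$ first on $D$ and then on $F$ shows that the fixed space of $B_j$ in $\mathbb R^U$ is $\mathbb Rz$. Each $B_i$ commutes with $B_j$, so it preserves this line. The eigenvalue is $\rho_i(D)$ because $z|_D$ is strictly positive. This proves the assertions about $z^D$. Note also that $\Delta_1z=0$.

Let $v\in D$. Since $\rho_i(U)\le1$ for all $i$, the vertex $v$ is admissible, and $m^v\in\mathbb R^U$. By (6), $B_{D,j}(m^v|_D)\le m^v|_D$. By (PF), equality holds, so $m^v-az\in\mathbb R^F$ for some scalar $a$. By (7),
$$\Delta_1(m^v-az)=Z_v(1)^{-1}\delta_v.$$
The left side is supported in $F$ and the right side in $D$, so both vanish. Since every $\rho_i(F)<1$, the matrix $\Delta_1$ is invertible on $\mathbb R^F$. Thus $m^v=az$, necessarily with $a=1/\|z\|_1$, and (5) gives (3). ∎

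*Proof of Theorem A.* All KMS$_1$ states are gauge-invariant. All vertices are admissible, because $\rho(B_i)\le1$ for every $i$. By Theorem B, the KMS$_1$ states are exactly the convex combinations of the $\omega_v$, $v\in V$.

Let $D$ be a critical component. The components in $F_D$ are not hereditary, hence not critical. By block triangularity, $\rho_i(F_D)<1$ for all $i$. The Lemma shows that $\psi_D$ exists and equals $\omega_v$ for every $v\in D$. This proves part 1.

Let $v\notin G$. Since $G$ is hereditary, no path with source $v$ has range in $G$. Hence $\pi_v=\pi_v'\circ q_G$, where $\pi_v'$ is the path representation of $\Lambda\setminus G$ at $v$. Consequently $\omega_v=\omega_v'\circ q_G$, where $\omega_v'$ is the KMS$_1$ state that Theorem B gives for $\Lambda\setminus G$. Grouping the terms of $\sum_vc_v\omega_v$ proves part 2.

For $v\notin G$ we have $Z_v(1)<\infty$, since all $\rho_i(V\setminus G)<1$. So $\Delta_1$ sends these $m^v$ to nonzero multiples of the $\delta_v$, and it kills the $z^D$. The restrictions of the $z^D$ to $G$ have disjoint nonempty supports. Hence all these vectors together are linearly independent, which proves part 3. ∎

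## 5. All finite $k$-graphs at all temperatures

In [FHR, §§7–8], Theorem A drives a recursive procedure for finding the KMS states at other temperatures, under extra connectivity assumptions. Theorem B gives the answer without recursion and without those assumptions.

For $I\subseteq\{1,\dots,k\}$, let $R_I(v)$ be the set of vertices reached from $v$ by paths using only colours in $I$. It contains $v$. Write $R_i(v)$ when $I=\{i\}$. Let $C_i(v)$ be the strongly connected component of $v$ in the directed graph of colour $i$. Call $v$ *stable* if
$$\rho_i(C_i(v))\le1\quad\text{and}\quad\rho_i\big(R_i(v)\setminus C_i(v)\big)<1\qquad\text{for every }i.$$
The $i$th condition involves only the matrix $B_i$. For stable $v$, put $I(v)=\{i:\rho_i(C_i(v))=1\}$, and call the pair $(I(v),R_{I(v)}(v))$ the *type* of $v$.

**Theorem C.** *Let $\Lambda$, $r$ and $\beta$ be arbitrary. A vertex $v$ is stable if and only if $\phi(q_v)>0$ for some $\phi\in\mathcal K_\beta$. The set $\mathcal K_\beta$ is a possibly empty simplex whose extreme points are the $\omega_v$ with $v$ stable. Two stable vertices give the same state if and only if they have the same type.*

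*Proof.* We use the following immediate fact several times:

$(*)$ If $f\ge0$, $B_if\le f$ for all $i\in I$, and $f_u>0$, then $f>0$ on $R_I(u)$.

*Step 1: only stable vertices are needed.* Let $m$ be the vector of some $\phi\in\mathcal K_\beta$, and suppose $m_v>0$. By (6) and $(*)$, $m>0$ on $R_i(v)$. Each strongly connected component $C\subseteq R_i(v)$ of colour $i$ satisfies $B_{C,i}(m|_C)\le m|_C$. If $C\ne C_i(v)$, equality fails, because an edge of colour $i$ enters $C$ from $R_i(v)\setminus C$. By (PF), $v$ is stable.

*Step 2: a formula for $m^v$.* Let $v$ be stable, let $I=I(v)$, and let $U$ be the set of all vertices reached from $v$. Put
$$L_i(\tau)=\begin{cases}(1-\tau)\sum_{l\ge0}\tau^lB_i^l,& i\in I,\\ \sum_{l\ge0}\tau^lB_i^l,& i\notin I.\end{cases}$$
Consider $B_i$ on the invariant subspace $\mathbb R^{R_i(v)}$. If $i\notin I$, its spectral radius is less than $1$. If $i\in I$, its spectral radius is $1$, and $1$ is an algebraically simple eigenvalue. In both cases the series $L_i(\tau)\delta_v$ converges for $0<\tau<1$ and stays bounded as $\tau\uparrow1$.

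Each $u\in U$ satisfies $\delta_u\le cB^n\delta_v$ for some $c$ and $n$. By positivity and commutativity, $L_i(\tau)\delta_u$ also converges and stays bounded. So $v$ is admissible. Moreover, on $\mathbb R^U$ each $L_i(\tau)$ is a bounded rational function of $\tau$, and so has a limit $L_i\ge0$. These limits commute with each other and with the $B_j$.

For $j\notin I$ we have $L_j=(1-B_j)^{-1}$ on $\mathbb R^U$, and $L_jf\ge f$ for $f\ge0$. For $i\in I$, the identity $(1-\tau B_i)L_i(\tau)=1-\tau$ gives $B_iL_i=L_i$. Hence $L_i(\tau)L_i=L_i$, and so $L_i^2=L_i$.

We claim that $L_i(v,v)>0$ for $i\in I$. Let $\ell$ be a left Perron eigenvector of $B_{C,i}$, where $C=C_i(v)$. Then $\ell\cdot(B_i^l\delta_v)|_C=\ell_v$ for all $l$, so $\ell\cdot(L_i\delta_v)|_C=\ell_v>0$. Thus the $B_i$-fixed vector $L_i\delta_v$ is positive somewhere on $C$, and by $(*)$ it is positive at $v$.

Put $E=\prod_{i\in I}L_i$ and $h^v=E\delta_v$. Then $E$ is a nonnegative idempotent. The vector $h^v$ is supported in $R_I(v)$, positive at $v$, and fixed by $B_i$ for $i\in I$. By $(*)$, its support is exactly $R_I(v)$. Since $(1-\tau)^{|I|}g_v(\tau)=\prod_{i=1}^kL_i(\tau)\delta_v$, we conclude that
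$$m^v\ \text{ is a positive multiple of }\ \prod_{j\notin I}L_j\,h^v. \tag{8}$$
In particular $\omega_v(q_v)>0$, which with Step 1 proves the first assertion. Writing $Q_I=\prod_{j\notin I}(1-B_j)$, we also get
$$B_im^v=m^v\ \ (i\in I),\qquad\operatorname{supp}(Q_Im^v)=R_I(v). \tag{9}$$

*Step 3: equal types give equal states.* Let $v\ne w$ be stable vertices of the same type $(I,R)$. Each is reached from the other, so they have the same $U$, $L_i$ and $E$. Both $h^v$ and $h^w$ have support $R$.

Let $c$ be the minimum of $h^w/h^v$ on $R$, attained at $u$. Then $f=h^w-ch^v\ge0$, and
$$0=f_u=(Ef)_u\ge f_vh^v_u+f_wh^w_u.$$
So $f_v=f_w=0$, which means that $h^w/h^v$ attains its minimum at both $v$ and $w$. By symmetry, so does its reciprocal. The ratio is therefore constant, and (8) gives $\omega_v=\omega_w$.

*Step 4: different types give independent states.* Suppose that $\sum_wa_wm^w=0$, where $w$ runs over a nonempty set of stable vertices of distinct types and all $a_w\ne0$. Let $I$ be minimal among the sets $I(w)$. Among the vertices with $I(w)=I$, choose $v$ with $R_I(v)$ maximal.

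Let $w\ne v$ occur in the sum. If $I(w)\ne I$, then $I(w)$ contains some $j\notin I$, so $Q_Im^w=0$ by (9). If $I(w)=I$, then $v\notin R_I(w)$ by maximality, so $(Q_Im^w)_v=0$ by (9). But $(Q_Im^v)_v\ne0$. Applying $Q_I$ to the sum and evaluating at $v$ gives $a_v=0$, a contradiction.

By Theorem B and Steps 1–3, $\mathcal K_\beta$ is the convex hull of one state for each type. By Step 4, these states are linearly independent. ∎

The output of the program of [FHR] now has a closed form. Their assumptions (A1)–(A3) imply the hypotheses on $\Lambda$ below.

**Corollary.** *Let $\beta>0$, and let $r\in(0,\infty)^k$ have rationally independent coordinates. Suppose that all components are coordinatewise irreducible, and that whenever an edge runs from one component to another, edges of every colour do. Put $\beta_C=\max_ir_i^{-1}\ln\rho(A_{C,i})$. The extreme KMS$_\beta$ states are indexed by the components $C$ such that $\beta_{C'}<\beta$ for every component $C'\subseteq F_C$, as follows. Such a $C$ contributes*

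- *the $|C|$ states $\omega_v$, $v\in C$, if $\beta_C<\beta$;*
- *the single state $\psi_C$ given by (3), if $\beta_C=\beta$;*
- *nothing, if $\beta_C>\beta$.*

*Proof.* For $v\in C$ and every $i$, the hypotheses give $C_i(v)=C$ and $R_i(v)=C\cup F_C$. So $v$ is stable exactly when $\beta_C\le\beta$ and $\beta_{C'}<\beta$ for all $C'\subseteq F_C$. If $\beta_C<\beta$, its type is $(\emptyset,\{v\})$. If $\beta_C=\beta$, its type is $(I,C\cup F_C)$, with $I\ne\emptyset$ depending only on $C$. Now apply Theorem C and the Lemma. ∎

## 6. A remark on the definition of "critical"

The definition of a critical component in [FHR, §3] also asks that the block attaining the critical radius be irreducible. The two definitions agree when all components are coordinatewise irreducible, as they are throughout the program of [FHR]. In general, the proof of [FHR, Theorem 6.1] uses that every non-critical component $C$ has $\rho(A_{C,i})<e^{r_i}$ for all $i$. That is the reading adopted here, and the theorem is false without it.

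To see this, take a product $2$-graph with
$$A_1=\begin{pmatrix}2&0&0\\0&2&0\\0&0&2\end{pmatrix},\qquad A_2=\begin{pmatrix}1&1&1\\1&1&1\\0&0&3\end{pmatrix},\qquad r=(\ln2,\ln5).$$
Under the narrower definition, the only critical component is the hereditary component $D=\{3\}$. The state $\psi_D$ of [FHR, Proposition 5.1] has vector $(1,1,1)/3$. Every convex combination as in part 2 of Theorem A therefore gives $q_3$ a value of at most $1/3$. But $B_1$ is the identity and $(5-A_2)(1,1,3)^{\mathsf T}=6\delta_3$, so the KMS$_1$ state $\omega_3$ has $\omega_3(q_3)=3/5$. Theorem C covers this graph: it has three stable vertices, of three different types.
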